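\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\title[The weighted Atiyah conjecture]{Failure of the weighted Atiyah conjecture for right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Nq}{\mathcal{N}_q}
\newcommand{\Nbq}{\mathcal{N}_{\bq}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\begin{document}

\begin{abstract}
  A matrix over the group ring of a right-angled Coxeter group $W$
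  defines, for each $q>0$, an operator over the Hecke-von Neumann
  algebra $\Nq(W)$. The Weighted Atiyah Conjecture of Okun and Scott
  predicts the possible dimensions of its kernel. We show that the
  predicted set of values is correct for all such $W$ exactly when $q$
  is rational, and that the dimension can be transcendental over
  $\QQ(q)$. We also answer a question of Davis, Dymara, Januszkiewicz
  and Okun by constructing a Coxeter group whose weighted $L^2$-Betti
  numbers are not piecewise rational in $q$.
\end{abstract}

\maketitle

\section{Introduction}

Deforming the quadratic relations in the group algebra of a Coxeter
group $W$ by a parameter $q$ produces the Hecke algebra
$\CC_q[W]$. For integer $q$ it is the algebra of averaging operators
on a regular building of type $W$. It makes sense for every real
$q>0$, and so does its weak closure in the regular representation, the
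Hecke-von Neumann algebra $\Nq(W)$.

The trace of $\Nq(W)$ assigns real dimensions to its modules. The
weighted $L^2$-Betti numbers $b^i_q(\Sigma)$ of the Davis complex
$\Sigma$ are dimensions of this kind, and at integer $q$ they are the
$L^2$-Betti numbers of buildings. Davis, Dymara, Januszkiewicz and
Okun proved that weighted Betti numbers depend continuously on the
parameter, and asked whether they are piecewise rational
\cite[Section~7]{DDJO}.

Okun and Scott \cite{OS} turned this question into an analogue of the
strong Atiyah conjecture, which we recall in the right-angled
case. Here $\CC_q[W]$ is canonically isomorphic to the group algebra,
so a matrix $M$ over $\ZZ W$ defines an operator for every $q$. The
\emph{Weighted Atiyah Conjecture} states that the dimension of its
kernel has the form
\begin{equation}
  \dim_q\ker M=\sum_J \frac{n_J(q)}{(1+q)^{\abs{J}}},
\end{equation}
where $J$ runs over the sets of pairwise commuting generators, and the
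$n_J$ are piecewise constant integer functions. In particular, the
dimension should lie in the additive group $\Lambda_q(W)$ generated by
the numbers $(1+q)^{-\abs{J}}$. At $q=1$ this is a theorem of Linnell,
Okun and Schick \cite{LOS}. Okun and Scott state their conjecture for
multiparameters as well, and prove it for the infinite dihedral
group. We disprove the conjecture, and give a negative answer to the
question behind it.

\begin{maintheorem}[Theorems~\ref{thm:atiyah} and~\ref{thm:betti}]
  \leavevmode
  \begin{enumerate}
  \item Let $q>0$. We have $\dim_q\ker M\in\Lambda_q(W)$ for all
    right-angled Coxeter groups $W$ and all matrices $M$ over $\ZZ W$
    if and only if $q$ is rational.
  \item Let $W$ be the direct product of three copies of
    $\ZZ_2^{*10}$. There is a matrix $M$ over $\ZZ W$ such that
    $\dim_q\ker M$ is transcendental over $\QQ(q)$ for almost every
    $q\in[1/3,3]$.
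  \item There is a right-angled Coxeter group for which the function
    $q\mapsto b^6_q(\Sigma)$ is not piecewise rational.
  \end{enumerate}
\end{maintheorem}

The statement for rational $q$ is a short deduction from a theorem of
Schreve \cite{Schreve}. The counterexamples all come from one exact
computation. For instance, at $q=(\sqrt5-1)/2$ the matrix in (2) has
kernel of dimension $(13\sqrt5-29)/4$, whereas $\Lambda_q(W)$ consists
of algebraic integers.

Two steps of our proof resemble Garncarek's description of the center of
$\Nq(W)$ \cite{Garncarek}. He treats the equations for a central
element as local relations between the values of a square-summable
function. He adds these relations along rays, so that the term at
infinity drops out, and then propagates the outcome through the
components of a graph. We follow him in exploiting
square-summability. Summation to infinity in a tree shows that the Hecke algebra
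of a free product has the smallest kernels among all systems of
projections with the same traces. This lets us compare it with a
system built from the rotation of the circle by $q/(1+q)$. There our
equations become relations along the edges of a graph on a torus, and
the dimension counts components of this graph.

The argument has a combinatorial part and an analytic part. The first
occupies Sections~\ref{sec:sturm} and~\ref{sec:kappa}, where we count
the components by means of the Euclidean algorithm and study the
resulting numbers $\kappa_{F,G}$. The second begins in
Section~\ref{sec:hecke} with the rational case and the comparison
principle. In Section~\ref{sec:kernel} we show that $\kappa_{F,G}$ is
the dimension of a kernel, and in Section~\ref{sec:betti} that it is a
Betti number of a Davis complex. Section~\ref{sec:final} places the
method among earlier work.

\section{Sturmian words}
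\label{sec:sturm}

In this section and the next one, $\theta\in(0,1)$ is irrational. We
identify the circle $\TT=\RR/\ZZ$ with $[0,1)$, write $\mu$ for the
Lebesgue measure, and put $Rz=z+\theta$. Let $\ell$ be the indicator
function of $[1-\theta,1)$. The \emph{cylinder} of a binary word
$\omega=\omega_0\cdots\omega_{k-1}$ of length $\abs{\omega}=k$ is
\begin{equation}
  [\omega]=\{z\in\TT:\ell(R^iz)=\omega_i\text{ for }0\le i<k\}.
\end{equation}
We denote its measure by $\mu(\omega)$, and call $\omega$
\emph{Sturmian} if $[\omega]\ne\emptyset$. For $z\in[0,1)$ we have
\begin{equation}
  \label{eq:floor}
  \ell(z)+\ell(Rz)+\dots+\ell(R^{k-1}z)=\lfloor z+k\theta\rfloor .
\end{equation}
This has two consequences. First, Sturmian words are \emph{balanced}:
in two of them of equal length, the numbers of $1$'s differ by at most
one. Second, the nonempty cylinders of length $k$ are the arcs into
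which the points $0,-\theta,\dots,-k\theta$ cut the circle.

A word $\omega$ is \emph{bispecial} if $0\omega$, $1\omega$, $\omega0$
and $\omega1$ are all Sturmian. Such words are governed by the
subtractive Euclidean algorithm. Put
$(\alpha_0,\beta_0)=(\theta,1-\theta)$ and
\begin{equation}
  (\alpha_{n+1},\beta_{n+1})=
  \begin{cases}
    (\alpha_n-\beta_n,\beta_n)&\text{if }\alpha_n>\beta_n,\\
    (\alpha_n,\beta_n-\alpha_n)&\text{if }\alpha_n<\beta_n.
  \end{cases}
\end{equation}
The following is a form of the three distance theorem (see
\cite{Berthe}). We write $x_+=\max(x,0)$.

\begin{lemma}
  \label{lem:bispecial}
  There are infinitely many bispecial words, at most one of each
  length. Number them by $n=0,1,\dots$ in order of length. Then
  $(\alpha_n,\beta_n)\to(0,0)$, and the $n$-th bispecial word $\omega$
  satisfies
  \begin{gather*}
    \mu(1\omega0)=\mu(0\omega1)=\min(\alpha_n,\beta_n),\\
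    \mu(1\omega1)=(\alpha_n-\beta_n)_+,\qquad
    \mu(0\omega0)=(\beta_n-\alpha_n)_+ .
  \end{gather*}
\end{lemma}

\begin{proof}
  Let $\omega$ be Sturmian of length $k$, and put
  $z_k=-(k+1)\theta$. The preceding letter $\ell(R^{-1}z)$ is
  non-constant on the arc $[\omega]$ exactly when
  $\theta\in[\omega]$, and then it is $1$ to the left of $\theta$ and
  $0$ to the right. By \eqref{eq:floor}, the following letter
  $\ell(R^kz)$ is non-constant on $[\omega]$ exactly when
  $z_k\in[\omega]$, and then it is $0$ to the left of $z_k$ and $1$ to
  the right. So $\omega$ is bispecial if and only if $[\omega]$
  contains both points.

  Let $\alpha(k)$ and $\beta(k)$ be the smallest fractional parts of
  $j\theta$ and of $-j\theta$ for $1\le j\le k+1$. The nearest cut
  points to the left and to the right of $\theta$ are at distances
  $\alpha(k)$ and $\beta(k)$. For $z_k$ these distances are $\beta(k)$
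  and $\alpha(k)$. Thus the two points divide a bispecial cylinder
  into three arcs, whose lengths are given by the stated formulas with
  $(\alpha(k),\beta(k))$ in place of $(\alpha_n,\beta_n)$.

  Passing from $k$ to $k+1$ adds the cut point $z_k$. This changes the
  pair $(\alpha(k),\beta(k))$ exactly when there is a bispecial word
  of length $k$, and the change is one step of the algorithm. The pair
  starts at $(\theta,1-\theta)$ and tends to $(0,0)$, so it changes
  infinitely often.
\end{proof}

\section{The numbers $\kappa_{F,G}$}
\label{sec:kappa}

Fix integers $0<r<d$. Elements of $\{0,1\}^d$ are called
\emph{patterns}, and $C$ is the set of the two constant patterns. In
the first $r$ coordinates we declare $1$ to be the \emph{upper} letter
and $0$ the \emph{lower} one, and in the remaining coordinates we make
the opposite choice. Write $a\le b$ if $b$ has the upper letter
wherever $a$ does. The two constant patterns are incomparable. A set
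$F$ of non-constant patterns is \emph{admissible} if both $F$ and
$F\cup C$ are upward closed. The smallest admissible set, denoted by
$F_0$, consists of the patterns strictly above a constant one.

Let $R$ act diagonally on $\TT^d$, and assign to $z\in\TT^d$ the
pattern $\ell(z)=(\ell(z_1),\dots,\ell(z_d))$. Consider the graph on
$\TT^d$ in which $z$ is joined to $Rz$ whenever $\ell(z)\in C$. A
\emph{type} is a triple $\gamma=(a,\omega,b)$, consisting of two
non-constant patterns and a word, such that
\begin{equation}
  Y_\gamma=[a_1\omega b_1]\times\dots\times[a_d\omega b_d]
\end{equation}
is nonempty. The word $\omega$ is then bispecial. For $z\in Y_\gamma$
the points $Rz,\dots,R^{\abs{\omega}+1}z$ form a component of the
graph.

\begin{lemma}
  \label{lem:partition}
  The sets $R^iY_\gamma$, where $\gamma=(a,\omega,b)$ is a type and
  $1\le i\le\abs{\omega}+1$, form a partition of $\TT^d$ up to a null
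  set.
\end{lemma}

\begin{proof}
  Suppose that $z_1\ne z_2$. Both half-orbits of the rotation are
  dense, so $\ell(R^nz)$ is non-constant for some $n<0$ and for some
  $n\ge0$. The last such negative time and the first such non-negative
  time determine the unique pair $(\gamma,i)$ with
  $z\in R^iY_\gamma$.
\end{proof}

For admissible $F$ and $G$, an \emph{$(F,G)$-type} is a type
$(a,\omega,b)$ with $a\in F$ and $b\in G$. We define
\begin{equation}
  \kappa_{F,G}(\theta)=\sum_\gamma\mu(Y_\gamma),
\end{equation}
where $\gamma$ runs over the $(F,G)$-types.

When $r=1$ and $F=G=F_0$ we write $\kappa_d$ for $\kappa_{F,G}$. In
this case $F_0$ consists of the patterns with $a_1=1$ and
$(a_2,\dots,a_d)\ne(1,\dots,1)$. Lemma~\ref{lem:bispecial} and
inclusion-exclusion give
\begin{equation}
  \label{eq:kappa-d}
  \kappa_d(\theta)=\sum_{n:\,\alpha_n>\beta_n}(\alpha_n-\beta_n)
  \bigl((\alpha_n+\beta_n)^{d-1}-2\alpha_n^{d-1}
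  +(\alpha_n-\beta_n)^{d-1}\bigr).
\end{equation}
The summand is $2\beta_n^2(\alpha_n-\beta_n)$ for $d=3$, and
$(12\alpha_n^2\beta_n^2+2\beta_n^4)(\alpha_n-\beta_n)$ for $d=5$. Let
$\varphi=(1+\sqrt5)/2$. For $\theta=\varphi^{-2}$ the pairs occurring
in \eqref{eq:kappa-d} are $(\varphi^{-2-2j},\varphi^{-3-2j})$ with
$j\ge0$. Since $\varphi^3-\varphi^{-3}=4$ and
$\varphi^5-\varphi^{-5}=11$, summing the geometric series yields
\begin{equation}
  \label{eq:golden}
  \kappa_3(\varphi^{-2})=\frac{\varphi^{-7}}{2}=\frac{13\sqrt5-29}{4},
  \qquad
  \kappa_5(\varphi^{-2})=\frac{2(6\varphi+7)\varphi^{-11}}{11}.
\end{equation}
Neither number lies in $\ZZ[\theta]$. We now show that every
irrational $\theta$ admits such an example.

\begin{proposition}
  \label{prop:denominator}
  For every irrational $\theta\in(0,1)$ there exist $0<r<d$ and
  admissible sets $F,G$ such that
  $\kappa_{F,G}(\theta)\notin\ZZ[\theta]$.
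\end{proposition}

\begin{proof}
  Suppose that all these numbers lie in $\ZZ[\theta]$. We first claim
  that for $i\ge4$ and $j\ge1$ so do the sums
  \begin{equation}
    \lambda^+_{i,j}=\sum_{n:\,\alpha_n>\beta_n}
    \beta_n^i(\alpha_n-\beta_n)^j,\qquad
    \lambda^-_{i,j}=\sum_{n:\,\alpha_n<\beta_n}
    \alpha_n^i(\beta_n-\alpha_n)^j .
  \end{equation}
  Take $d=i+j$ and $r=2$. Define patterns $a,b$ by letting
  $(a_k,b_k)$ be $(0,1)$ for $k=2,4$, be $(1,0)$ for the other
  $k\le i$, and be $(1,1)$ for $k>i$. By Lemma~\ref{lem:bispecial},
  $\lambda^+_{i,j}=\sum_\omega\mu(Y_{(a,\omega,b)})$. Both patterns
  are non-constant on the first two coordinates and on the remaining
  ones, so they are incomparable with both elements of $C$. Hence
  $F=F_0\cup\{c:c\ge a\}$ and $F'=F\setminus\{a\}$ are admissible, and
  so are the sets $G,G'$ defined in the same way from $b$. Now
  \begin{equation}
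    \lambda^+_{i,j}=\kappa_{F,G}-\kappa_{F',G}-\kappa_{F,G'}
    +\kappa_{F',G'} .
  \end{equation}
  For $\lambda^-_{i,j}$ use $(0,0)$ in place of $(1,1)$. This proves
  the claim.

  Let $p$ be a prime and $D(\alpha,\beta)=\alpha^p\beta-\alpha\beta^p$.
  With $\delta=\alpha-\beta$ we have
  \begin{equation}
    D(\alpha,\beta)-D(\delta,\beta)
    =\beta\bigl((\delta+\beta)^p-\delta^p-\beta^p\bigr)
    \in p\,\beta^2\delta\,\ZZ[\beta,\delta].
  \end{equation}
  Both $D(\alpha,\beta)$ and $D(\delta,\beta)$ are divisible by
  $\beta$, so the difference of their cubes lies in
  $p\,\beta^4\delta\,\ZZ[\beta,\delta]$. As $D$ is antisymmetric, the
  corresponding statement holds for the other kind of step. Summing
  over all steps of the algorithm, we find that $D(\theta,1-\theta)^3$
  is $p$ times an integer combination of the sums
  $\lambda^\pm_{i,j}$. Since $D(x,1-x)\equiv x^p-x$ modulo $p$, we
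  obtain
  \begin{equation}
    (\theta^p-\theta)^3\in p\,\ZZ[\theta]
    \qquad\text{for every prime }p .
  \end{equation}
  This is impossible for transcendental $\theta$. If $\theta$ is
  algebraic with primitive minimal polynomial $f\in\ZZ[x]$, it says
  that $f$ divides $(x^p-x)^3$ modulo $p$. Then $f$ splits into linear
  factors modulo every prime. As $f$ is irreducible of degree at least
  $2$, this contradicts the Chebotarev density theorem.
\end{proof}

The next result shows that $\kappa_3$ is far from being a rational
function.

\begin{proposition}
  \label{prop:rough}
  If $g$ is a $C^4$ function on an open subinterval of $(0,1)$, then
  the set of irrational $\theta$ with $\kappa_3(\theta)=g(\theta)$ is
  null. Consequently, $\kappa_3(\theta)$ is transcendental over
  $\QQ(\theta)$ for almost every $\theta$.
\end{proposition}

\begin{proof}
  Let $\kappa(\alpha,\beta)$ be the sum \eqref{eq:kappa-d} for $d=3$,
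  with the algorithm started at $(\alpha,\beta)$. Every step decreases
  $\alpha\beta(\alpha+\beta)$ by $2\alpha\beta\min(\alpha,\beta)$, and
  therefore
  \begin{equation}
    \label{eq:tail}
    0\le\kappa(\alpha,\beta)\le\alpha\beta(\alpha+\beta).
  \end{equation}

  Let $c/n\in(0,1)$ be in lowest terms. It is the mediant of two Farey
  neighbours $c'/n'<c''/n''$. For all irrational $\theta$ between them
  the algorithm begins with the same subtractions, which lead to the
  pair $(\alpha,\beta)=(n'\theta-c',c''-n''\theta)$. Write
  $\theta=c/n+\varepsilon$ with $\abs{\varepsilon}\le1/(2n^2)$. Then
  \begin{equation}
    \alpha=\frac1n+n'\varepsilon,\qquad
    \beta=\frac1n-n''\varepsilon,\qquad
    \kappa_3(\theta)=P(\theta)+\kappa(\alpha,\beta),
  \end{equation}
  where $P$ is a polynomial of degree at most $3$ depending only on
  $c/n$. Put $\delta=\abs{\alpha-\beta}=n\abs{\varepsilon}$. In what
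  follows, the implied constants are absolute.

  If $\varepsilon>0$, the next step contributes
  $2\beta^2\delta=2\varepsilon/n+O(n\varepsilon^2)$, and the later
  ones contribute nothing until both coordinates are at most
  $\delta$. If $\varepsilon<0$, the next step contributes nothing and
  leads to $(\alpha,\delta)$. Until both coordinates are at most
  $\delta$, the later steps contribute
  \begin{equation}
    2\delta^2\sum_{1\le j\le\alpha/\delta}(\alpha-j\delta)
    =\delta\alpha^2+O(\delta^2\alpha)
    =\frac{\abs{\varepsilon}}{n}+O(n\varepsilon^2).
  \end{equation}
  In both cases the remainder is at most
  $2\delta^3=O(n\varepsilon^2)$ by \eqref{eq:tail}. Hence
  \begin{equation}
    \label{eq:corner}
    \kappa_3(\theta)=P(\theta)
    +\frac{3\abs{\varepsilon}+\varepsilon}{2n}+O(n\varepsilon^2).
  \end{equation}

  Suppose that the set $E$ in the statement has positive measure, and
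  let $\theta_0\in E$ be a density point. Fix a small $\eta>0$. Take a
  convergent $c/n$ of $\theta_0$, so that $\abs{\theta_0-c/n}<n^{-2}$,
  and put $h=\eta n^{-2}$. For large $n$ there is $\xi$ with
  $\abs{\xi}\le\eta h$ such that the five points $c/n+\xi+ih$,
  $\abs{i}\le2$, belong to $E$. The fourth difference of $g$ at these
  points is $O_g(n^{-8})$. By \eqref{eq:corner}, that of $\kappa_3$ is
  \begin{equation}
    \frac{3}{2n}\bigl(-4h+6\abs{\xi}\bigr)+O(nh^2)
    =-6\eta n^{-3}\bigl(1+O(\eta)\bigr),
  \end{equation}
  a contradiction for small $\eta$ and large $n$.

  Finally, the real zero set of a nonzero polynomial in $\ZZ[x,y]$ is
  covered by finitely many vertical lines and graphs of analytic
  functions. There are countably many such polynomials, which gives
  the second assertion.
\end{proof}

\section{Hecke-von Neumann algebras}
\label{sec:hecke}

Let $(W,S)$ be a right-angled Coxeter system with $S$ finite. A subset
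$J\subseteq S$ is \emph{spherical} if its elements commute
pairwise. Fix a multiparameter $\bq=(q_s)_{s\in S}$ of positive
numbers; we write $q$ for $\bq$ when all its entries equal $q$. The
Hecke algebra $\CC_\bq[W]$ has a basis $\{T_w:w\in W\}$ with
$T_w^*=T_{w^{-1}}$ and
\begin{equation}
  T_sT_w=
  \begin{cases}
    T_{sw}&\text{if }\abs{sw}>\abs{w},\\
    T_{sw}+(q_s^{1/2}-q_s^{-1/2})T_w&\text{otherwise}.
  \end{cases}
\end{equation}
Identifying $T_w$ with $\delta_w$, we let it act on $\ell^2(W)$ by
left and by right multiplications. The left ones generate the von
Neumann algebra $\Nbq(W)$, which has the faithful normal trace
$\tau(T)=\langle T\delta_1,\delta_1\rangle$
\cite[Chapter~19]{Davis}. The element
\begin{equation}
  h_s=\frac{q_s-q_s^{1/2}T_s}{1+q_s}
  \qquad\text{is a projection of trace}\qquad
  \theta_s=\frac{q_s}{1+q_s},
\end{equation}
and $s\mapsto1-2h_s$ defines the canonical isomorphism
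$\CC W\to\CC_\bq[W]$ of \cite[Section~2]{OS}. Through it, a matrix $M$
over $\CC W$ acts on columns with entries in $\ell^2(W)$, and
$\dim_\bq\ker M$ is the von Neumann dimension of the kernel. (In
\cite{OS} matrices act on rows, which is equivalent by taking
adjoints.) The group $\Lambda_\bq(W)$ is generated by the products
$\prod_{s\in J}(1-\theta_s)$ over spherical $J$, or equivalently by
the products $\prod_{s\in J}\theta_s$. In particular,
$\Lambda_q(W)\subseteq\ZZ[\theta]$ for $\theta=q/(1+q)$.

All our von Neumann algebras come with a faithful normal tracial state
$\tau$. For such an algebra $N$, let $\U=\U(N)$ be the algebra of
affiliated operators. We use the following standard facts
\cite[Chapter~8]{Luck}. The kernel and the image of a matrix over $\U$
are direct summands. On finitely generated projective right
$\U$-modules there is an additive and faithful dimension, and for a
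matrix over $N$ the dimension of the kernel is the same over $\U$ as
over $L^2(N)$. A trace-preserving inclusion of von Neumann algebras
extends to affiliated operators and preserves dimensions of
kernels. In $\U(N_1\bar\otimes N_2)$ the subalgebras $\U(N_1)$ and
$\U(N_2)$ commute. Since idempotent matrices are conjugate to
projections, the rank of a Kronecker product of idempotent matrices
over these subalgebras is the product of their ranks.

\begin{lemma}
  \label{lem:embed}
  Let $\hat h_s\in N$, $s\in S$, be projections which commute whenever
  the corresponding generators do. Suppose that
  $(\hat h_{s_1}-\theta_{s_1})\cdots(\hat h_{s_n}-\theta_{s_n})$ has
  trace zero for every nonempty reduced word $s_1\cdots s_n$. Then
  $h_s\mapsto\hat h_s$ extends to a trace-preserving embedding of
  $\Nbq(W)$ into $N$.
\end{lemma}

\begin{proof}
  The assignment defines a $*$-homomorphism on
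  $\CC W\cong\CC_\bq[W]$. Since $T_s$ is a multiple of
  $h_s-\theta_s$, the image of $T_w$ has trace zero for $w\ne1$. So
  the homomorphism preserves the trace, and extends to the von Neumann
  algebra.
\end{proof}

For example, inverting $q_s$ amounts to replacing $h_s$ by $1-h_s$, or
$s$ by $-s$ in the group ring. The lemma also settles the case of
rational parameters.

\begin{proposition}
  \label{prop:rational}
  If all $q_s$ are rational, then $\dim_\bq\ker M\in\Lambda_\bq(W)$
  for every matrix $M$ over $\CC W$.
\end{proposition}

\begin{proof}
  Write $\theta_s=k_s/n_s$ in lowest terms. Let $\Gamma$ be the graph
  product of the cyclic groups $\ZZ_{n_s}$ over the commutation graph
  of $S$, and choose projections $\hat h_s\in\CC[\ZZ_{n_s}]$ of trace
  $\theta_s$. By the normal form theorem for graph products,
  Lemma~\ref{lem:embed} applies with $N$ the group von Neumann algebra
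  of $\Gamma$. It takes $M$ to a matrix over $\CC\Gamma$.

  The group $\Gamma$ is virtually compact special \cite{Kim}. Such
  groups satisfy the strong Atiyah conjecture over $\CC$
  \cite{Schreve,Jaikin}: dimensions of kernels lie in the additive
  group generated by the reciprocals of the orders of finite
  subgroups. The order of a finite subgroup of $\Gamma$ divides
  $n_J=\prod_{s\in J}n_s$ for some spherical $J$. Finally,
  $1/n_J\in\Lambda_\bq(W)$, because $1/n_s\in\ZZ+\ZZ\theta_s$.
\end{proof}

We turn to the comparison principle. Its proof is the promised
summation to infinity, similar to the telescoping argument in
\cite[Section~5]{Garncarek}.

\begin{lemma}
  \label{lem:flux}
  Let $W$ be the free product of the groups $\langle s\rangle$,
  $s\in S$. Let $Q$ be a von Neumann algebra, and let
  $B_s\colon\mathcal H_s\to\mathcal K$, for $s\in S\cup\{*\}$, be
  bounded maps of finitely generated Hilbert $Q$-modules. Given
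  projections $\hat h_s$ of traces $\theta_s$ in a von Neumann algebra
  $N$, put $\hat h_*=1$ and define
  \begin{equation*}
    \Phi_{\hat h}\colon\bigoplus_{s\in S\cup\{*\}}
    \hat h_sL^2(N)\otimes\mathcal H_s\to L^2(N)\otimes\mathcal K,
    \qquad (g_s)\mapsto\sum_s(1\otimes B_s)g_s .
  \end{equation*}
  Then $\dim\ker\Phi_h\le\dim\ker\Phi_{\hat h}$, where $\Phi_h$ is the
  map defined by the projections $h_s\in\Nbq(W)$.
\end{lemma}

\begin{proof}
  Regard the components of $g\in\ker\Phi_h$ as square-summable
  functions $g_s\colon W\to\mathcal H_s$. Let $\mathcal G_s$ be the
  closed span of the values $g_s(1)$ for all such $g$; it is a
  $Q$-submodule. The kernel is invariant under the right
  multiplications, and $(g_sT_{w^{-1}})(1)=g_s(w)$. So all values of
  $g_s$ lie in $\mathcal G_s$. Let $\mathcal L$ be the closed span of
  the spaces $B_s\mathcal G_s$. Denote by $\Phi'_{\hat h}$ the
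  restriction of $\Phi_{\hat h}$ obtained by replacing $\mathcal H_s$
  with $\mathcal G_s$ and $\mathcal K$ with $\mathcal L$. Then
  $\ker\Phi'_h=\ker\Phi_h$.

  We claim that $\Phi'_h$ has dense image. Let
  $f\colon W\to\mathcal L$ be square-summable and orthogonal to the
  image. For $g\in\ker\Phi_h$ put
  \begin{equation}
    c_s(w)=\langle B_sg_s(w),f(w)\rangle .
  \end{equation}
  These functions are summable, by the Cauchy-Schwarz inequality. For
  $s\in S$ the operator $h_s$ preserves the span of $\delta_w$ and
  $\delta_{sw}$. Hence the restriction of $g_s$ to $\{w,sw\}$ lies in
  the domain of $\Phi'_h$, and its image is orthogonal to $f$. The
  same holds for the restriction of $g_*$ to $\{w\}$. Together with
  $\Phi_hg=0$, this gives
  \begin{equation}
    c_*(w)=0,\qquad c_s(w)+c_s(sw)=0,\qquad\sum_{t\in S}c_t(w)=0 .
  \end{equation}
  Fix $s\in S$, and add the last equation over all $w$ whose reduced
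  word ends with $s$. The sum converges absolutely, and the terms
  $c_t(w)$ and $c_t(tw)$ cancel in pairs, with the single exception of
  $c_s(s)$. Thus $c_s(1)=-c_s(s)=0$. As $g$ was arbitrary, $f(1)$ is
  orthogonal to $\mathcal L$, so $f(1)=0$. The space of such $f$ is
  again invariant under right multiplications, and hence $f=0$.

  With $\theta_*=1$, the claim gives
  \begin{equation}
    \label{eq:generic}
    \dim\ker\Phi_h=\sum_s\theta_s\dim\mathcal G_s-\dim\mathcal L .
  \end{equation}
  For any $\hat h$, the right-hand side is the dimension of the domain
  of $\Phi'_{\hat h}$ minus that of its target. It is therefore at
  most $\dim\ker\Phi'_{\hat h}\le\dim\ker\Phi_{\hat h}$.
\end{proof}

Let $B=(B_s)_{s\in S}$ be a family of integer matrices, $B_s$ of size
$m\times k_s$. For projections $\hat h=(\hat h_s)_{s\in S}$ in a von
Neumann algebra we put
\begin{equation}
  \nu_B(\hat h)=\dim\ker\Bigl(\bigoplus_{s\in S}(\hat h_s\U)^{k_s}
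  \to\U^m,\quad(x_s)\mapsto\sum_sB_sx_s\Bigr).
\end{equation}
For the projections $h_s\in\Nbq(W)$, the condition
$x_s\in(h_s\U)^{k_s}$ reads $(1+s)x_s=0$. Hence
\begin{equation}
  \label{eq:nu-matrix}
  \nu_B(h)=\dim_\bq\ker M_B
\end{equation}
for a matrix $M_B$ over $\ZZ W$ which does not depend on $\bq$.

\begin{proposition}
  \label{prop:compare}
  Let $W=W_1\times\dots\times W_d$, where each $W_j$ is a free product
  of copies of $\ZZ_2$ with generating set $S_j$. For $s\in S_j$ let
  $\hat h_s\in N_j$ be a projection of trace $\theta_s$, viewed in
  $N_1\bar\otimes\cdots\bar\otimes N_d$. Then
  $\nu_B(h)\le\nu_B(\hat h)$ for every $B$.
\end{proposition}

\begin{proof}
  The algebra $\Nbq(W)$ is the tensor product of the algebras
  $\Nbq(W_j)$. Replace them by the $N_j$ one at a time. At the $j$-th
  step apply Lemma~\ref{lem:flux}, taking for $Q$ the tensor product
  of the other $d-1$ algebras, and collecting in $\mathcal H_*$ the
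  unknowns $x_s$ with $s\notin S_j$.
\end{proof}

In particular, if two generators $s,s'$ of any right-angled $W$ do not
commute and $q_sq_{s'}=1$, then
\begin{equation}
  \label{eq:complement}
  \U=h_s\U\oplus h_{s'}\U .
\end{equation}
Indeed, we may work in the dihedral group $\langle s,s'\rangle$.
Comparison with a pair of complementary projections shows that the two
modules intersect trivially, and their dimensions add up to $1$.

\section{Description of the kernel}
\label{sec:kernel}

Fix an irrational $q>0$, put $\theta=q/(1+q)$, and choose an integer
$l$ with $1/(4l)\le\theta\le1-1/(4l)$. Fix also $0<r<d$ and admissible
sets $F,G$.

A \emph{configuration} consists of von Neumann algebras
$N_1,\dots,N_d$ and projections $h_{j,i},h'_{j,i}\in N_j$, for
$0\le i\le4l$, of traces $\theta$ and $1-\theta$ respectively, such
that
\begin{equation}
  \U(N_j)=h_{j,i}\U(N_j)\oplus h'_{j,i}\U(N_j).
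\end{equation}
Let $\pi_{j,i}\in\U(N_j)$ be the idempotent whose image is the first
summand and whose kernel is the second. We work in
$\U=\U(N_1\bar\otimes\cdots\bar\otimes N_d)$. Put
$\pi_j^1=\pi_{j,0}$ and $\pi_j^0=1-\pi_{j,0}$, and for a pattern $a$
define
\begin{equation}
  \pi^a=\prod_{j=1}^d\pi_j^{a_j},\qquad
  u_j=(1-2\pi_{j,1})\cdots(1-2\pi_{j,4l}),\qquad
  u=\prod_{j=1}^du_j .
\end{equation}
Our aim is to find the dimension of the module $K$ of all $x\in\U$
satisfying
\begin{equation}
  \label{eq:system}
  \begin{aligned}
    \pi^cx&=\pi^cux&&\text{for }c\in C,\\
    \pi^cux&=0&&\text{for }c\notin C\cup F,\\
    \pi^cx&=0&&\text{for }c\notin C\cup G.
  \end{aligned}
\end{equation}

Let $W$ be the direct product of $d$ copies of $\ZZ_2^{*(8l+2)}$, with
the $j$-th copy generated by $s_{j,i}$ and $s'_{j,i}$. Give the
unprimed generators the parameter $q$, and the primed ones the
parameter $q^{-1}$. By \eqref{eq:complement}, the projections $h_s$
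form a configuration, which we call the \emph{Hecke configuration}. A
\emph{polynomial matrix} is a matrix whose entries are non-commutative
integer polynomials in the symbols $\pi_{j,i}$. It can be evaluated in
any configuration, and $K$ is the kernel of one such matrix.

\begin{lemma}
  \label{lem:linearize}
  For every polynomial matrix $A$ there is a family $B$, independent
  of $q$, such that $\dim\ker A=\nu_B$ in every configuration. Among
  all configurations, this dimension is smallest in the Hecke
  configuration.
\end{lemma}

\begin{proof}
  Regard $Ax=0$ as a system of equations. Suppose that one of its
  monomials ends with $\pi_{j,i}y$, where $y$ is an unknown. Add
  unknowns $y'\in h_{j,i}\U$ and $y''\in h'_{j,i}\U$ with the equation
  $y=y'+y''$, and replace $\pi_{j,i}y$ by $y'$. The new unknowns are
  determined by $y$, so the module of solutions does not change. After
  finitely many steps no symbols $\pi_{j,i}$ remain. Finally, write
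  each unknown ranging over $\U$ as a sum of unknowns in $h_{1,0}\U$
  and $h'_{1,0}\U$. This proves the first assertion, and the second
  follows from Proposition~\ref{prop:compare}.
\end{proof}

We compare the Hecke configuration with the following one. Let
$\mathcal R$ be the crossed product of $L^\infty(\TT)$ by the infinite
dihedral group generated by $R$ and $z\mapsto-z$. It is a
$\mathrm{II}_1$ factor. Let $v\in\mathcal R$ be the group element with
$vfv^{-1}=f\circ R$ for $f\in L^\infty(\TT)$.

\begin{lemma}
  There is a configuration with $N_j=\mathcal R$, $\pi_{j,0}=\ell$ and
  $u_j=v$ for all $j$.
\end{lemma}

\begin{proof}
  We take $h'_{j,i}=1-h_{j,i}$, so that $\pi_{j,i}=h_{j,i}$. The
  function $\ell$ is a projection of trace $\theta$. It remains to
  write $v$ as a product of $4l$ symmetries $1-2h$ with
  $\tau(h)=\theta$. A rotation is a product of two reflections, so $v$
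  is a product of two symmetries $1-2e$ with $\tau(e)=1/2$. Each of
  them is a product of $l$ symmetries $1-2e$ with
  $\tau(e)=1/(2l)$. Split such an $e$ into two projections $e',e''$ of
  trace $1/(4l)$, and choose a projection $f\le1-e$ of trace
  $\theta-1/(4l)$, which is possible by the choice of $l$. Then
  $1-2e=(1-2(e'+f))(1-2(e''+f))$.
\end{proof}

We call this the \emph{rotation configuration}. In it, $\pi^a$ is the
indicator function of $\{z\in\TT^d:\ell(z)=a\}$, and
$1_Yu=u1_{RY}$ for $Y\subseteq\TT^d$. The first line of
\eqref{eq:system} now propagates a solution along the edges of the
graph from Section~\ref{sec:kappa}.

\begin{lemma}
  \label{lem:upper}
  In the rotation configuration $\dim K\le\kappa_{F,G}(\theta)$.
\end{lemma}

\begin{proof}
  Let $x\in K$, and let $\gamma=(a,\omega,b)$ be a type with
  $\abs{\omega}=k$. For $1\le i\le k$ the pattern on $R^iY_\gamma$
  belongs to $C$, so
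  $1_{R^iY_\gamma}x=u1_{R^{i+1}Y_\gamma}x$. Hence the elements
  $1_{R^iY_\gamma}x$, $1\le i\le k+1$, all vanish if one of them
  does. By \eqref{eq:system}, the first one vanishes if $a\notin F$,
  and the last one vanishes if $b\notin G$. Let $\Omega$ be the union
  of the sets $RY_\gamma$ over the $(F,G)$-types. By
  Lemma~\ref{lem:partition}, the map $x\mapsto1_\Omega x$ is injective
  on $K$, and $\mu(\Omega)=\kappa_{F,G}(\theta)$.
\end{proof}

For the opposite inequality we construct solutions which exist in
every configuration. Let $\pi_j^\downarrow$ be the idempotent
$\pi_j^e$, where $e$ is the lower letter of the $j$-th coordinate. For
a word $\omega$ of length $m$, let
$Z_j(\omega)\subseteq\U(N_j)^{m+1}$ consist of the sequences
$(x_0,\dots,x_m)$ such that for $0\le i<m$
\begin{equation}
  \label{eq:string}
  \begin{aligned}
    &x_i=u_jx_{i+1}\ \text{ and }\ \pi_j^\downarrow x_i=0
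    &&\text{if $\omega_i$ is the upper letter},\\
    &\pi_j^\downarrow(x_i-u_jx_{i+1})=0
    &&\text{if $\omega_i$ is the lower letter}.
  \end{aligned}
\end{equation}

\begin{lemma}
  \label{lem:string}
  If $\omega$ is Sturmian, then among all configurations
  $\dim Z_j(\omega)$ is smallest in the rotation configuration.
\end{lemma}

\begin{proof}
  Let $1-\rho$ be the rank of $\pi_j^\downarrow$, and let $n$ be the
  number of upper letters in $\omega$. The equations for an upper
  letter take values in a module of dimension $2-\rho$, and those for
  a lower letter in a module of dimension $1-\rho$. So in every
  configuration
  \begin{equation}
    \label{eq:expected}
    \dim Z_j(\omega)\ge1+m\rho-n .
  \end{equation}
  We show that equality holds in the rotation configuration.

  In the unknowns $t_i=v^ix_i$, the system \eqref{eq:string} has
  coefficients in $L^\infty(\TT)$. Its dimension is thus the integral
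  over $z\in\TT$ of the dimension of a scalar system, which is as
  follows. If $\omega_i=\ell(R^iz)$, we have the equation
  $t_i=t_{i+1}$. If $\omega_i$ is upper and $\ell(R^iz)$ is lower, we
  have $t_i=t_{i+1}=0$; call such $i$ \emph{closed}. In the remaining
  case there is no equation; call such $i$ \emph{open}.

  Between two closed indices there is an open one, because Sturmian
  words are balanced. So every block of unknowns linked by equations
  $t_i=t_{i+1}$ is subject to at most one vanishing condition. The
  dimension of the scalar system is therefore
  \begin{equation}
    1+\#\{\text{open }i\}-\#\{\text{closed }i\}
    =1+\#\{i<m:\ell(R^iz)\text{ is upper}\}-n ,
  \end{equation}
  and its integral is $1+m\rho-n$.
\end{proof}

Let $\gamma=(a,\omega,b)$ be a type with $\abs{\omega}=k$. Choose
idempotent matrices $\zeta_j$ over $\U(N_j)$ with images
$Z_j(a_j\omega b_j)$, and let $Z_\gamma\subseteq\U^{(k+3)^d}$ be the
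image of their Kronecker product. This module is generated by the
arrays $(x^1_{i_1}\cdots x^d_{i_d})$ with
$x^j\in Z_j(a_j\omega b_j)$, and
\begin{equation}
  \label{eq:product}
  \dim Z_\gamma=\prod_{j=1}^d\dim Z_j(a_j\omega b_j).
\end{equation}
If $A_j$ is the matrix of the system \eqref{eq:string}, then
$A_j\zeta_j=0$ and $1-\zeta_j$ is a left multiple of $A_j$. Hence
$Z_\gamma$ consists of the arrays which satisfy \eqref{eq:string} in
the $j$-th index for every $j$. In particular, it is the kernel of a
polynomial matrix. Define
\begin{equation}
  \Psi_\gamma\colon Z_\gamma\to\U,\qquad
  \Psi_\gamma(x)=\sum_{i=1}^{k+1}x_{i,\dots,i}.
\end{equation}

\begin{lemma}
  \label{lem:solutions}
  If $\gamma$ is an $(F,G)$-type, then $\Psi_\gamma(Z_\gamma)\subseteq
  K$ in every configuration.
\end{lemma}

\begin{proof}
  It suffices to treat a generating array. Put
  $X_i=x^1_i\cdots x^d_i$, and let $c_i$ be the pattern formed by the
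  $i$-th letters of the words $a_j\omega b_j$. Thus $c_0=a$,
  $c_1,\dots,c_k\in C$ and $c_{k+1}=b$. Multiplying the relations
  \eqref{eq:string} over $j$, we get for $0\le i\le k+1$
  \begin{equation}
    \pi^{c_i}X_i=\pi^{c_i}uX_{i+1},\qquad\text{and}\qquad
    \pi^cX_i=\pi^cuX_{i+1}=0\ \text{ unless }c\ge c_i .
  \end{equation}
  The element in question is $X=\sum_{i=1}^{k+1}X_i$, and
  $uX=\sum_{i=0}^kuX_{i+1}$. Since $C\cup F$ and $C\cup G$ are upward
  closed, the last two lines of \eqref{eq:system} hold. Let
  $c\in C$. The two constant patterns are incomparable, and $F,G$ are
  upward closed and disjoint from $C$. So $c\ge c_i$ implies $c=c_i$
  and $1\le i\le k$. Therefore
  \begin{equation*}
    \pi^cX=\sum_{i:\,c_i=c}\pi^cX_i
    =\sum_{i:\,c_i=c}\pi^cuX_{i+1}=\pi^cuX.\qedhere
  \end{equation*}
\end{proof}

\begin{proposition}
  \label{prop:kernel}
  In the Hecke configuration $\dim K=\kappa_{F,G}(\theta)$.
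\end{proposition}

\begin{proof}
  Lemmas~\ref{lem:linearize} and~\ref{lem:upper} give
  $\dim K\le\kappa_{F,G}(\theta)$. Conversely, let $\mathcal T$ be a
  finite set of $(F,G)$-types, and let
  $\Psi\colon\bigoplus_{\gamma\in\mathcal T}Z_\gamma\to K$ be the sum
  of the maps $\Psi_\gamma$. In any configuration
  \begin{equation}
    \dim\operatorname{im}\Psi
    =\sum_{\gamma\in\mathcal T}\dim Z_\gamma-\dim\ker\Psi .
  \end{equation}
  Pass from the rotation configuration to the Hecke configuration. The
  first term on the right does not decrease, by
  Lemma~\ref{lem:string} and \eqref{eq:product}. The module
  $\ker\Psi$ is the kernel of a polynomial matrix, so by
  Lemma~\ref{lem:linearize} its dimension does not increase. Thus
  $\dim K$ in the Hecke configuration is at least
  $\dim\operatorname{im}\Psi$ in the rotation configuration.

  In the latter, the sequence $x_i=v^{-i}1_{[\omega]}$ belongs to
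  $Z_j(\omega)$ for every word $\omega$, since $x_i=vx_{i+1}$ and
  $\pi_j^{\omega_i}x_i=x_i$. So for each
  $\gamma=(a,\omega,b)\in\mathcal T$ the image of $\Psi$ contains
  \begin{equation}
    \xi_\gamma=\sum_{i=1}^{\abs{\omega}+1}u^{-i}1_{Y_\gamma}
    =\sum_{i=1}^{\abs{\omega}+1}1_{R^iY_\gamma}u^{-i}.
  \end{equation}
  Let $\Omega=\bigcup_{\gamma\in\mathcal T}RY_\gamma$. By
  Lemma~\ref{lem:partition} we have
  $1_\Omega\xi_\gamma=1_{RY_\gamma}u^{-1}$. Hence left multiplication
  by $1_\Omega$ maps $\operatorname{im}\Psi$ onto $1_\Omega\U$, and
  $\dim\operatorname{im}\Psi\ge\sum_{\gamma\in\mathcal T}\mu(Y_\gamma)$.
  It remains to let $\mathcal T$ exhaust the $(F,G)$-types.
\end{proof}

The first two parts of the Main Theorem now follow.

\begin{theorem}
  \label{thm:atiyah}
  \leavevmode
  \begin{enumerate}
  \item Let $q>0$. We have $\dim_q\ker M\in\Lambda_q(W)$ for all
    right-angled Coxeter groups $W$ and all matrices $M$ over $\ZZ W$
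    if and only if $q$ is rational.
  \item Let $W$ be the direct product of three copies of
    $\ZZ_2^{*10}$. There is a matrix $M$ over $\ZZ W$ such that
    $\dim_q\ker M=\kappa_3(q/(1+q))$ for all irrational
    $q\in[1/3,3]$. This number is transcendental over $\QQ(q)$ for
    almost every such $q$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop:kernel}, Lemma~\ref{lem:linearize} and
  \eqref{eq:nu-matrix}, we have
  $\kappa_{F,G}(\theta)=\dim_\bq\ker M_B$, where $\bq$ has entries $q$
  and $q^{-1}$, and $M_B$ depends only on $l,r,d,F,G$. Changing the
  signs of the primed generators in $M_B$ gives a matrix $M$ over
  $\ZZ W$ with $\dim_q\ker M=\kappa_{F,G}(\theta)$ for the single
  parameter $q$.

  For irrational $q$, Proposition~\ref{prop:denominator} allows us to
  choose the data so that this number lies outside
  $\ZZ[\theta]\supseteq\Lambda_q(W)$. Together with
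  Proposition~\ref{prop:rational}, this proves (1). For (2) take
  $l=r=1$, $d=3$ and $F=G=F_0$, and use
  Proposition~\ref{prop:rough}.
\end{proof}

\section{Weighted Betti numbers}
\label{sec:betti}

The weighted cochain complex of the Davis complex $\Sigma$ is a sum of
images of the projections $\prod_{s\in J}(1-h_s)$, one for each cell
of the fundamental chamber, and its differential consists of signed
inclusions; see \cite[Section~7]{DDJO} and \cite[Section~1]{OS}. For
right-angled $W$ these projections correspond to the averaging
idempotents in $\CC W$. Therefore
\begin{equation}
  b^i_\bq(\Sigma)=\dim H_i\bigl(C_*(\Sigma)\otimes_{\CC W}\U\bigr),
  \qquad\U=\U(\Nbq(W)).
\end{equation}
Here $C_*(\Sigma)$ is a projective resolution of the trivial module,
so $\Sigma$ may be replaced by any contractible complex with a proper
cocompact action of $W$. Take the cubical structure on $\Sigma$ whose
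cubes are the cosets of the finite special subgroups. The stabilizer
of a cube acts on its orientation by the sign character, and we obtain
the complex
\begin{equation}
  \label{eq:cubical}
  C_k=\bigoplus_{J\text{ spherical},\ \abs{J}=k}h_J\U,\qquad
  h_J=\prod_{s\in J}h_s,
\end{equation}
whose differential is the signed sum of the inclusions
$h_J\U\subseteq h_{J\setminus\{s\}}\U$. The two constructions below
are in the spirit of the computations of Davis and Okun for graph
products \cite{DO}.

\begin{lemma}
  \label{lem:realize}
  Suppose that the spherical subsets of $S$ have at most $d$ elements,
  where $d\ge3$, and let $B=(B_s)_{s\in S}$ be a family of integer
  matrices as in Section~\ref{sec:hecke}. Then $W$ is a special
  subgroup of a right-angled Coxeter group $W'$, with additional
  generators coming in pairs $y,y'$, such that
  $b^{d+1}_\bq(\Sigma')=\nu_B(h)$ whenever $q_yq_{y'}=1$ for all
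  pairs.
\end{lemma}

\begin{proof}
  Let $X_s$ be a wedge of $k_s$ spheres of dimension $d-1$. Map it to
  a wedge of $m$ such spheres so that the induced map on homology is
  $B_s$. Let $X$ be the mapping cylinder of the resulting map on the
  disjoint union of the $X_s$. Triangulate $X$ as a flag complex in
  which the $X_s$ are full subcomplexes. For $J\subseteq S$ put
  $X_J=\bigcap_{s\in J}X_s$, with $X_\emptyset=X$.

  For each vertex $y$ of $X$ introduce two non-commuting generators
  $y,y'$. They commute with the two generators of another vertex when
  the vertices are adjacent, and with $s\in S$ when $y\in X_s$. This
  defines $W'$. Its spherical subsets are the unions
  $J\cup\tilde\sigma$, where $J\subseteq S$ is spherical, $\sigma$ is
  a possibly empty simplex of $X_J$, and $\tilde\sigma$ contains one
  generator for each vertex of $\sigma$.

  By \eqref{eq:complement}, each vertex of $\sigma$ gives an idempotent
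  with image $h_y\U$ and kernel $h_{y'}\U$. These idempotents commute
  with each other and with $h_J$. So $h_J\U$ is the direct sum of the
  modules $h_{J\cup\tilde\sigma}\U$ over all choices of
  $\tilde\sigma$. Order the generators so that $y$ and $y'$ are
  consecutive. Then summation identifies the complex
  \eqref{eq:cubical} for $W'$ with
  \begin{equation}
    \bigoplus_{J}h_J\U\otimes\widetilde C_{*-\abs{J}-1}(X_J),
  \end{equation}
  where $\widetilde C$ denotes augmented simplicial chains. Filter it
  by $\abs{J}$. On the first page of the spectral sequence,
  $J=\emptyset$ contributes $\U^m$ in total degree $d$, and $J=\{s\}$
  contributes $(h_s\U)^{k_s}$ in total degree $d+1$. The differential
  between them is given, up to signs, by the matrices $B_s$. For
  $\abs{J}\ge2$ the complex $X_J$ is empty, and its contribution lies
  in total degree $\abs{J}\le d$. Hence the homology in degree $d+1$
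  is the kernel defining $\nu_B(h)$.
\end{proof}

\begin{theorem}
  \label{thm:betti}
  \leavevmode
  \begin{enumerate}
  \item There is a right-angled Coxeter group, with generators divided
    into two classes, such that for the parameters $q$ and $q^{-1}$ on
    these classes the number $b^4_\bq(\Sigma)$ is transcendental over
    $\QQ(q)$ for almost every $q\in[1/3,3]$.
  \item There is a right-angled Coxeter group for which the function
    $q\mapsto b^6_q(\Sigma)$ of a single parameter is not rational on
    any open interval with endpoint $q_0=(\sqrt5-1)/2$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Apply Lemma~\ref{lem:realize} to the group $W$ of
  Section~\ref{sec:kernel} and the family $B$ describing $K$, with
  $l=r=1$ and $F=G=F_0$. Give all unprimed generators the parameter
  $q$, and all primed ones the parameter $q^{-1}$. By
  Proposition~\ref{prop:kernel},
  \begin{equation}
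    \label{eq:betti-kappa}
    b^{d+1}_\bq(\Sigma')=\kappa_d(\theta)
  \end{equation}
  for irrational $q\in[1/3,3]$. For $d=3$ this gives (1), by
  Proposition~\ref{prop:rough}.

  For (2) take $d=5$ and $q=q_0$, so that
  $\theta=\theta_0=\varphi^{-2}$. Form $\widehat W$ from $W'$ by
  replacing each primed generator $t$ with two commuting generators
  $t_1,t_2$, which commute with the other generators as $t$ does. In
  $\mathcal N_{q_0}(\widehat W)$ put
  $\hat h_t=1-(1-h_{t_1})(1-h_{t_2})$, and $\hat h_s=h_s$ for unprimed
  $s$. Since $q_0(1+q_0)=1$, the trace of $\hat h_t$ is
  $1-(1+q_0)^{-2}=1-\theta_0$. Thus $\hat h_t-\tau(\hat h_t)$ is a
  combination of $T_{t_1}$, $T_{t_2}$ and $T_{t_1t_2}$. Substituting
  $t_1$, $t_2$ or $t_1t_2$ for each occurrence of $t$ in a reduced
  word gives a reduced word, so Lemma~\ref{lem:embed} embeds
  $\Nbq(W')$ into $\mathcal N_{q_0}(\widehat W)$.

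  The group $\widehat W$ is a graph product of finite groups over the
  commutation graph of $W'$. It acts properly and cocompactly on the
  associated right-angled building, which is contractible
  \cite[Chapter~18]{Davis}. The quotient is the fundamental chamber of
  $\Sigma'$, and the mirror of $t$ has stabilizer
  $\langle t_1,t_2\rangle$. So the chain complex of the building is
  induced from that of $\Sigma'$ along $h_s\mapsto\hat h_s$, and the
  two complexes have the same Betti numbers. Write $b(\theta)$ for the
  sixth Betti number of $\widehat W$ at the single parameter
  $q=\theta/(1-\theta)$. By \eqref{eq:betti-kappa} and
  \eqref{eq:golden},
  \begin{equation}
    \label{eq:eleven}
    b(\theta_0)=\frac{2(6\varphi+7)\varphi^{-11}}{11}.
  \end{equation}

  Suppose that $b$ agrees with a real rational function $g$ on an open
  interval $I$ with endpoint $\theta_0$. For rational $\theta$,
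  Proposition~\ref{prop:rational} and \eqref{eq:cubical} give
  $b(\theta)\in\ZZ[\theta]$. Thus $g$ takes rational values at
  infinitely many rational points, and so $g\in\QQ(x)$. Since $b$ is
  continuous \cite[Section~7]{DDJO}, $g$ has no pole at $\theta_0$,
  and $g(\theta_0)=b(\theta_0)$.

  Let $\iota$ be the embedding of $\QQ(\varphi)$ into the field of
  $11$-adic numbers with $\iota(\varphi)\equiv4\pmod{11}$. The unit
  $\iota(\theta_0)$ is an $11$-adic limit of rational numbers
  $\theta\in I$ with denominators prime to $11$. At these points
  $g(\theta)\in\ZZ[\theta]$ is an $11$-adic integer, and hence so is
  $g(\iota(\theta_0))=\iota(b(\theta_0))$. But
  $6\cdot4+7=31$ is prime to $11$, so by \eqref{eq:eleven} this number
  has valuation $-1$. This contradiction proves (2).
\end{proof}

\section{Final remarks}
\label{sec:final}

Lemma~\ref{lem:flux} has several ancestors. Arizmendi, C\'ebron,
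Speicher and Yin \cite{ACSY} proved, using the free skew field, that
free normal variables maximize the rank of every rational expression
among all tuples with the same atoms. Our lemma is a version of this
principle for projections, with coefficients in a second von Neumann
algebra. It is these coefficients that let us pass to direct
products. Formula \eqref{eq:generic} parallels Crawley-Boevey's
formula for general representations of a quiver \cite{CB96}, and
cutting a Cayley tree along an edge is also the basis of Linnell's
proof of the Atiyah conjecture for free groups \cite{Linnell}. For
free products of copies of $\ZZ_2$, Proposition~\ref{prop:rational} is
close to the results of Shlyakhtenko and Skoufranis \cite{SS} on free
variables with atoms of rational mass.

Computing a dimension by counting finite components of a graph goes
back to Dicks and Schick \cite{DS}, and underlies the irrational
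examples of Austin \cite{Austin} and Grabowski \cite{Grabowski}. In
those examples the dynamical system is built into the group, which has
finite subgroups of unbounded order. The groups of
Theorem~\ref{thm:atiyah} are products of virtually free groups, and
the rotation enters only through the value of the trace. The modules
$Z_j(\omega)$, and the comparison of words along common subwords, are
borrowed from the theory of string modules \cite{CB89}. The
telescoping sums in Proposition~\ref{prop:denominator} were suggested
by Zagier's sums over quadratic polynomials \cite{Zagier}.

Our counterexamples need an irrational parameter and at least three
free products. We do not know whether the conjecture holds for a
product of two. We also leave open whether a Betti number
$b^i_q(\Sigma)$ of a single parameter can be transcendental over
$\QQ(q)$, and what happens at rational parameters when $W$ is not
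right-angled.

\begin{thebibliography}{99}

\bibitem{ACSY} O.~Arizmendi, G.~C\'ebron, R.~Speicher and S.~Yin,
  \emph{Universality of free random variables: atoms for
    non-commutative rational functions}, arXiv:2107.11507.

\bibitem{Austin} T.~Austin, \emph{Rational group ring elements with
    kernels having irrational dimension}, Proc. Lond. Math. Soc.
  \textbf{107} (2013), 1424--1448.

\bibitem{Berthe} V.~Berth\'e, \emph{Fr\'equences des facteurs des
    suites sturmiennes}, Theoret. Comput. Sci. \textbf{165} (1996),
  295--309.

\bibitem{CB89} W.~Crawley-Boevey, \emph{Maps between representations
    of zero-relation algebras}, J. Algebra \textbf{126} (1989),
  259--263.

\bibitem{CB96} W.~Crawley-Boevey, \emph{On homomorphisms from a fixed
    representation to a general representation of a quiver},
  Trans. Amer. Math. Soc. \textbf{348} (1996), 1909--1919.

\bibitem{Davis} M.~W. Davis, \emph{The geometry and topology of
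    Coxeter groups}, Princeton University Press, 2008.

\bibitem{DDJO} M.~W. Davis, J.~Dymara, T.~Januszkiewicz and B.~Okun,
  \emph{Weighted $L^2$-cohomology of Coxeter groups}, Geom. Topol.
  \textbf{11} (2007), 47--138.

\bibitem{DO} M.~W. Davis and B.~Okun, \emph{Cohomology computations
    for Artin groups, Bestvina-Brady groups, and graph products},
  Groups Geom. Dyn. \textbf{6} (2012), 485--531.

\bibitem{DS} W.~Dicks and T.~Schick, \emph{The spectral measure of
    certain elements of the complex group ring of a wreath product},
  Geom. Dedicata \textbf{93} (2002), 121--137.

\bibitem{Garncarek} {\L}.~Garncarek, \emph{Factoriality of Hecke-von
    Neumann algebras of right-angled Coxeter groups}, J. Funct. Anal.
  \textbf{270} (2016), 1202--1219.

\bibitem{Grabowski} {\L}.~Grabowski, \emph{On Turing dynamical systems
    and the Atiyah problem}, Invent. Math. \textbf{198} (2014),
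  27--69.

\bibitem{Jaikin} A.~Jaikin-Zapirain, \emph{The base change in the
    Atiyah and the L\"uck approximation conjectures},
  Geom. Funct. Anal. \textbf{29} (2019), 464--538.

\bibitem{Kim} S.~Kim, \emph{Surface subgroups of graph products of
    groups}, Internat. J. Algebra Comput. \textbf{22} (2012).

\bibitem{Linnell} P.~A. Linnell, \emph{Division rings and group von
    Neumann algebras}, Forum Math. \textbf{5} (1993), 561--576.

\bibitem{LOS} P.~Linnell, B.~Okun and T.~Schick, \emph{The strong
    Atiyah conjecture for right-angled Artin and Coxeter groups},
  Geom. Dedicata \textbf{158} (2012), 261--266.

\bibitem{Luck} W.~L\"uck, \emph{$L^2$-invariants: theory and
    applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{OS} B.~Okun and R.~Scott, \emph{The Atiyah conjecture for the
    Hecke algebra of the infinite dihedral group}, Groups Geom. Dyn.
  \textbf{8} (2014), 1161--1194.

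\bibitem{Schreve} K.~Schreve, \emph{The strong Atiyah conjecture for
    virtually cocompact special groups}, Math. Ann. \textbf{359}
  (2014), 629--636.

\bibitem{SS} D.~Shlyakhtenko and P.~Skoufranis, \emph{Freely
    independent random variables with non-atomic distributions},
  Trans. Amer. Math. Soc. \textbf{367} (2015), 6267--6291.

\bibitem{Zagier} D.~Zagier, \emph{From quadratic functions to modular
    functions}, Number theory in progress, Vol.~2, de Gruyter, 1999,
  1147--1178.

\end{thebibliography}

\end{document}
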